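# Turán's tetrahedron conjecture has no sum-of-squares proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turán conjectured that tetrahedron-free 3-graphs have edge density at most 5/9 + o(1). The best upper bounds come from flag-algebra sums of squares. We prove that no such certificate, of any size, reaches 5/9. A certificate on $N$ vertices gives at best $5/9+1/(4N^6)$, even if it assumes degree regularity. We prove analogous results for every complete 3-graph, for the Frankl–Füredi conjecture on $K_4^-$, and for the Fon-der-Flaass conjecture. The proofs use no computer calculation.

## 1. Introduction

Let $K_t$ be the complete 3-graph on $t$ vertices, and let $\pi(F)$ be the Turán density of $F$. Turán's conjecture states that
$$\pi(K_t)=\tau_t:=1-\frac4{(t-1)^2}.$$
In particular, it predicts $\pi(K_4)=5/9$. It is open for every $t\ge4$.

The best upper bounds use Razborov's flag algebras [15]. For each order $N$, a semidefinite program searches for an identity "$\lambda-\rho=$ sum of squares", where $\rho$ is the edge density.

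- Order 6 gives $\pi(K_4)\le0.561666$ [16].
- Jeong, Park, Im, Lee and Yang [10] proved $\pi(K_4)<0.557789$ at order 7. They also used the fact that extremal 3-graphs are asymptotically regular.
- Lidický and Volec [13] obtained the numerical bound 0.557522, and report 0.55733 from another computation.

The optimal values converge to $\pi(K_4)$ as $N\to\infty$. **Does some finite order give 5/9?** It does if 4-sets spanning exactly one edge are also forbidden [16].

### Previously known limitations

Hatami and Norine [9] proved that some true graph density inequalities are not sums of squares. Blekherman, Raymond, Singh and Thomas [1] gave simple examples, including the Blakley–Roy inequalities for odd paths. They later excluded rational sums of squares for these [2]. Computability obstructions are known for specially constructed Turán problems [20].

For the classical Turán problems, Falgas-Ravry and Vaughan [6] discussed a heuristic "complexity barrier". To my knowledge, a certificate of some large order had not been excluded for any $K_t$ or for $K_4^-$.

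### New results

Let $\lambda_N(F)$ be the infimum of the bounds that have a certificate of order $N\ge3$. Certificates may assume regularity. Section 2 gives the definition, which covers both the standard method and that of [10].

**Theorem 1.** For every $N\ge3$,
$$\lambda_N(K_4)\ge\frac59+\frac1{4N^6},\qquad \lambda_N(K_5)\ge\frac34+\frac1{4N^6}.$$
For each $t\ge6$ there is $c_t>0$ such that $\lambda_N(K_t)\ge\tau_t+c_tN^{-6}$ for every $N\ge3$.

Averaging over $N$-sets gives $\lambda_N(K_t)\le \mathrm{ex}(N,K_t)/\binom N3$, and taking blow-ups gives $6\,\mathrm{ex}(N,K_t)/N^3\le\pi(K_t)$. So if Turán's conjecture is true, the error at order $N$ lies between $\Omega(N^{-6})$ and $O(N^{-1})$.

Multipliers of the form "one plus a sum of squares", proposed by Lovász and studied in [1], do not give a proof either.

**Theorem 2.** Let $t\ge4$. Let $R$ be a linear combination of subgraph densities that is positive on every regular $K_t$-free pattern of density $\tau_t$. Then no sum of squares equals $R\cdot(\tau_t-\rho)$ on all regular $K_t$-free patterns.

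The next result makes the barrier for balanced iterated blow-ups rigorous.

**Theorem 3.** Let $G$ be a regular 3-graph with $q$ vertices and $e(G)>0$ edges, whose iterated blow-ups are $F$-free. Then $\lambda_N(F)>6e(G)/(q^3-q)$ for every $N$.

The six-vertex, ten-edge 3-graph of Frankl and Füredi [8] gives $\lambda_N(K_4^-)>2/7$. Here $K_4^-$ is the tetrahedron minus an edge, and 2/7 is its conjectured Turán density. A single edge gives $\lambda_N(C_5^-)>1/4$ for the tight 5-cycle minus an edge, although $\pi(C_5^-)=1/4$ is a theorem [4, 12].

Finally, Fon-der-Flaass [7] associated a $K_4$-free 3-graph with every oriented graph that has no induced directed 4-cycle. The *Fon-der-Flaass conjecture* is Turán's bound for these 3-graphs. Razborov [17] proved it for orientations of complete multipartite graphs.

**Theorem 4.** In the flag algebra of oriented graphs with no induced directed 4-cycle, $5/9-\rho$ is not a sum of squares. This remains true for orientations of complete tripartite graphs, even if flags record the tripartition.

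Theorem 4 concerns certificates without the regularity assumption.

### The idea

The key idea of [1] is to examine the lowest-degree part of a sum of squares. Certain terms there, the *trivial squares*, can arise only from fully labelled graphs.

We grade instead by the number of edges deleted from Turán's construction. The lowest term of $5/9-\rho$ is then a single missing edge. It behaves as a trivial square: a certificate can produce it only with all three of its vertices labelled. But Turán's construction minus that edge occurs inside Kostochka's constructions [11], which also have density 5/9. This forces those labelled terms to vanish.

That extremal constructions force squares to vanish is standard; see [6], where it is credited to Baber. One-edge modifications appear as "phantom edges" in [14]. Using polynomial inequalities to bound the degree of certificates follows Stengle [19].

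## 2. Certificates

A **pattern** $P=(I,x,W)$ consists of a finite set $I$ of parts, weights $x_i\ge0$ summing to 1, and a symmetric function $W:I^3\to[0,1]$. To sample from $P$, put the vertices independently into parts according to $x$. Then make each triple an edge independently, with the probability given by $W$.

The pattern is **$F$-free** if its samples are almost surely $F$-free. Its degrees and density are
$$d_i=\sum_{j,k}x_jx_kW(i,j,k),\qquad \rho(P)=\sum_i x_id_i.$$
It is **regular** if $d_i=\rho(P)$ whenever $x_i>0$.

Let $\sigma$ be a 3-graph on $[k]$, whose vertices we call roots. Let $g$ be a real function on the 3-graphs on $[k+m]$ that induce $\sigma$ on $[k]$. For $\varphi:[k]\to I$, put $x^\varphi=\prod_i x_{\varphi(i)}$ and
$$w_\sigma(\varphi;P)=x^\varphi\prod_{e\in\sigma}W(\varphi(e))\prod_{e\in\binom{[k]}3\setminus\sigma}\bigl(1-W(\varphi(e))\bigr).$$

Let $g(\varphi;P)$ be the expectation of $g$ in the following experiment. Place the roots according to $\varphi$ and put $\sigma$ on them. Sample from $P$ the parts of the other $m$ vertices and all triples not contained in $[k]$. This makes sense even if $w_\sigma(\varphi;P)=0$.

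The corresponding **square**, of order $k+2m$, is
$$[[g^2]](P)=\sum_{\varphi:[k]\to I}w_\sigma(\varphi;P)\,g(\varphi;P)^2.\tag{1}$$
This is the value of Razborov's averaged square on the limit defined by $P$. The case $m=0$ includes nonnegative constants and nonnegative multiples of induced subgraph densities. Let $\Sigma_N$ be the set of finite sums of squares of order at most $N$.

**Definition.** A **certificate of order $N$** for the bound $\lambda$ is an $S\in\Sigma_N$ such that
$$\lambda-\rho(P)=S(P)\quad\text{for every regular $F$-free pattern }P.$$

Every feasible solution of the standard order-$N$ program gives such a certificate. So does any identity with additional terms that vanish on regular limits, such as the stationarity term of [10].

## 3. Hidden edges

Fix a pattern $B=(I,x,W)$ in which $W$ takes only the values 0 and 1. Call the three-element multisets on which $W=1$ the *edges* of $B$. For $\varphi:[k]\to I$, let $B[\varphi]$ be the 3-graph of triples that $\varphi$ maps to edges.

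Fix a set $\mathcal D$ of edges of $B$. For $S\in\Sigma_N$, given as a sum of squares, define
$$A(S)=\sum_{(\sigma,g)}\ \sum_\varphi x^\varphi g(\varphi;B)^2.\tag{2}$$
The outer sum runs over the squares in $S$. The inner sum runs over those $\varphi$ for which $\sigma=B[\varphi]\setminus\{e\}$ for a single triple $e$ with $\varphi(e)\in\mathcal D$.

Let $B(x',p)$ be obtained from $B$ by using weights $x'$ and changing $W$ to $1-p$ on $\mathcal D$.

**Lemma 5.** We have
$$S(B(x',p))=S_0(x',p)+pS_1(x',p),$$
where $S_0,S_1$ are polynomials of degree at most $N$ in $x'$ and at most $\binom N3$ in $p$. Both are nonnegative for $x'\ge0$ and **all real** $p\le1$. Moreover, $S_1(x,0)=A(S)$.

*Proof.* A term of (1) vanishes identically unless $\sigma$ is obtained from $B[\varphi]$ by deleting triples mapped into $\mathcal D$. If $a$ such triples are deleted and $b$ are kept, the term is
$$(x')^\varphi\, p^a(1-p)^b\,g(\varphi;B(x',p))^2.$$
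Its degree in $x'$ is at most $k+2m\le N$. Its degree in $p$ is at most $2\binom{k+m}3-\binom k3\le\binom N3$.

Collect the terms with $a$ even in $S_0$ and those with $a$ odd in $pS_1$. Nonnegativity follows. Only terms with $a=1$ contribute to $S_1(x,0)$. ∎

Now consider patterns $Q_s=(J,y(s),W')$ for $0\le s\le1$, with $I\subseteq J$. Suppose that $W'$ is a fixed $\{0,1\}$-valued extension of $W$. Suppose also that $y(s)$ is affine in $s$, and that $y(0)$ equals $x$ on $I$ and zero elsewhere.

We say that $Q_s$ **hides** $\mathcal D$ if there is a map $r:J\to I$, fixing $I$ pointwise, with the following property. Every member of $\mathcal D$ has the form $\{r(j_1),r(j_2),r(j_3)\}$, where $j_1,j_2,j_3\in J\setminus I$ need not be distinct, and:

- **(H1)** $y_{j_\alpha}(s)=s\,x_{r(j_\alpha)}/2$ for each $\alpha$.
- **(H2)** $W'(j_1,j_2,j_3)=0$.
- **(H3)** For all $u,v\in I$ and $\alpha\ne\beta$,
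$$W'(j_\alpha,u,v)=W(r(j_\alpha),u,v),\qquad W'(j_\alpha,j_\beta,u)=W(r(j_\alpha),r(j_\beta),u).$$

In words, the three vertices look like vertices of $B$, singly and in pairs, but the edge on all three is missing.

We use the inequalities of A. and V. Markov [5] in the following rescaled form. If a polynomial $T$ of degree at most $n$ takes values in $[0,M]$ on an interval of length at least 1, then on that interval
$$|T'|\le n^2M,\qquad |T'''|\le\tfrac4{15}n^6M.\tag{3}$$

**Lemma 6.** Suppose that $Q_s$ hides $\mathcal D$, that $S\in\Sigma_N$, and that $S(Q_s)\le\varepsilon$ for all $s\in[0,1]$. Then
$$A(S)\le\tfrac{16}{45}N^6\varepsilon.$$

*Proof.* Take a term $(\sigma,g,\varphi)$ of (2), with missing triple $e$. Define $\psi:[k]\to J$ by moving the three roots in $e$ to the corresponding parts $j_1,j_2,j_3$, so that $r\circ\psi=\varphi$. Distinct maps $\varphi$ give distinct maps $\psi$.

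By (H2) and (H3), roots placed according to $\psi$ induce exactly $\sigma$. By (H1),
$$w_\sigma(\psi;Q_s)=\frac{s^3}{8}x^\varphi+O(s^4).$$
At $s=0$ all non-root vertices fall in $I$, so (H3) gives $g(\psi;Q_0)=g(\varphi;B)$.

Let $T(s)$ be the sum of $w_\sigma(\psi;Q_s)g(\psi;Q_s)^2$ over all terms of (2). It is a polynomial of degree at most $N$, and $T(s)=A(S)s^3/8+O(s^4)$. It consists of some of the nonnegative terms of $S(Q_s)$, so $0\le T\le\varepsilon$ on $[0,1]$. By (3),
$$\tfrac34A(S)=T'''(0)\le\tfrac4{15}N^6\varepsilon.\qquad∎$$

The next lemma will show that $A(S)$ cannot be small in a nearly sharp certificate.

**Lemma 7.** Let $\varepsilon,b>0$ and $\Lambda\ge1/b$. Let $E$ and $H$ be nonnegative smooth functions on $[-b,b]$ with
$$\varepsilon+u\gamma(u)=E(u)+uH(u),\qquad 0<\gamma_-\le\gamma(u)\le\gamma_+.$$
Suppose that $\max|H'|\le\Lambda\max H$ on every interval $[-\eta,b]$ with $0\le\eta\le b$. Then
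$$\frac{\gamma_-}2\le H(0)+6\frac{\gamma_+}{\gamma_-}\Lambda\varepsilon.$$

*Proof.* Put $\eta=2\varepsilon/\gamma_-$. If $4\eta\Lambda>1$, then $8\Lambda\varepsilon>\gamma_-$ and the conclusion holds. So assume $4\eta\Lambda\le1$, which implies $\eta\le b$.

At $u=-\eta$ the left side of the identity is at most $-\varepsilon$. Since $E\ge0$, we get $H(-\eta)\ge\varepsilon/\eta=\gamma_-/2$.

For $\eta\le u\le b$ we have $H(u)\le\gamma_++\varepsilon/u\le3\gamma_+/2$. Hence $M=\max_{[-\eta,b]}H$ satisfies $M\le3\gamma_+/2+2\eta\Lambda M$, and so $M\le3\gamma_+$. Finally,
$$\gamma_-/2\le H(-\eta)\le H(0)+3\gamma_+\Lambda\eta.\qquad∎$$

## 4. The tetrahedron and $K_5$

### 4.1. A hidden edge in Turán's construction

We use a case of Kostochka's construction, in the form given by Fon-der-Flaass [7, 11, 17].

There are nine parts $Y_a,Z_a,B_a$, where $a\in\mathbb Z_3$ is the *class* of the part.

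| Part | Height | Weight |
|---|---|---|
| $Y_a$ | $-3$ | $s/6$ |
| $Z_a$ | $2$ | $s/6$ |
| $B_a$ | $-1$ | $(1-s)/3$ |

Join any two vertices of different classes by an arc. Between classes $a$ and $a+1$, the arc points towards class $a+1$ if the two heights have negative sum, and towards class $a$ otherwise.

A triple is a **non-edge** if its vertices all have the same class, or if one of them sends arcs to both others. All other triples are edges. This defines $Q_s$.

**$Q_s$ is $K_4$-free.** Suppose four vertices span a tetrahedron. No class contains three of them, so they span at least four arcs. Each has out-degree at most one among the four. So there are exactly four arcs, the classes split $2+2$, and the arcs form a directed cycle $u\to v\to u'\to v'\to u$.

Say $u,u'$ have class $a$ and $v,v'$ have class $a+1$. The arcs $u\to v$ and $u'\to v'$ show that the four heights have negative sum. The other two arcs show that the sum is positive, a contradiction.

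**$Q_s$ is regular of density 5/9.** For every vertex $v$, its class, its out-neighbourhood and its in-neighbourhood each have weight 1/3. Two random vertices form a non-edge with $v$ in four disjoint ways: all three share a class, or a specified one of the three sends arcs to the other two. Each way has probability 1/9.

Let $B$ be the pattern on $B_0,B_1,B_2$ with equal weights. Its edges are $B_0B_1B_2$ and the three triples $B_aB_aB_{a+1}$. This is Turán's construction. Put
$$\mathcal D=\{B_aB_aB_{a+1}:a\in\mathbb Z_3\},\qquad r(Y_a)=B_a,\qquad r(Z_a)=B_{a-1}.$$

**$Q_s$ hides $\mathcal D$.** By cyclic symmetry it suffices to treat $B_0B_0B_1$. Take $(j_1,j_2,j_3)=(Y_0,Y_0,Z_2)$. The relevant arcs are
$$B_a\to B_{a+1},\qquad B_2\to Y_0\to B_1,\qquad B_0\to Z_2\to B_1,\qquad Z_2\to Y_0.$$
Condition (H1) is clear, and (H2) holds because $Z_2\to Y_0$. There are three checks for (H3).

1. The part $Y_0$ has the same class as $B_0$, and the same arcs to and from $B_1,B_2$. This handles the triples $(Y_0,u,v)$ and $(Y_0,Y_0,u)$.
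2. The triple $(Z_2,u,v)$ is a non-edge exactly when $uv$ is $B_2B_2$, $B_1B_1$ or $B_0B_1$. The same holds for $(B_1,u,v)$.
3. The triple $(Y_0,Z_2,u)$ is a non-edge exactly when $u=B_1$. The same holds for $(B_0,B_1,u)$.

For $0\le p\le1$, the pattern $B(x,p)$ is $K_4$-free, and it is regular by symmetry. Its density is $5/9-\kappa p$ with $\kappa=1/3$.

### 4.2. A hidden edge for $K_5$

We use the known construction from triangles and independent triples of a graph; see [3].

Arrange six parts around a hexagon in the order $U,U',V',V,V'',U''$. Give $U$ and $V$ weight $(1-s)/2$ each, and the others weight $s/4$ each. Call two vertices *adjacent* if their parts are equal or consecutive. A triple is a non-edge of $Q_s$ exactly when it is a triangle or an independent set of this graph.

**$Q_s$ is $K_5$-free.** The only five-vertex graph with no triangle and no independent triple is the 5-cycle. Its vertices have distinct closed neighbourhoods, so they would lie in five distinct parts. But five vertices of a hexagon induce a path.

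**$Q_s$ is regular of density 3/4.** Every neighbourhood in the graph has weight 1/2. Let $X$ be the neighbourhood of a vertex, and let $e(\cdot,\cdot)$ denote the weight of ordered adjacent pairs. Then
$$e(X,X)=\tfrac14-e(X,X^c)=e(X^c,X^c).$$
So the non-edge degree of the vertex is $e(X,X)+\tfrac14-e(X^c,X^c)=\tfrac14$.

Let $B$ be the pattern on $U,V$ with equal weights. Let $\mathcal D$ consist of both its edges, $UUV$ and $UVV$. Let $r$ erase primes.

**$Q_s$ hides $\mathcal D$.** For $UUV$, take $(U',U',V')$. Condition (H1) is clear, and (H2) holds because this triple is a triangle.

The parts $U'$ and $V'$ have the same adjacencies to $\{U,V\}$ as $U$ and $V$ do, respectively. This gives (H3) except for the triples $(U',V',u)$. Each $u\in\{U,V\}$ is adjacent to exactly one of $U',V'$. Thus $(U',V',u)$ is an edge, as is $(U,V,u)$. The case $UVV$ is symmetric.

The pattern $B(x,p)$ is $K_5$-free and regular. Its density is $3/4-\kappa p$ with $\kappa=3/4$.

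### 4.3. Proof of Theorem 1 for $t=4,5$

Let $S$ be a certificate of order $N$ for $\tau_t+\varepsilon$. Then $\varepsilon=S(B)\ge0$. Since we may add a small constant to $S$, it suffices to treat $\varepsilon>0$.

We have $S(Q_s)=\varepsilon$ for all $s$, so Lemma 6 applies. Evaluating the certificate on $B(x,p)$ gives
$$\varepsilon+\kappa p=S_0(x,p)+pS_1(x,p).$$
This holds for $0\le p\le1$, and hence as a polynomial identity.

Apply Lemma 7 with $b=1$, $\gamma\equiv\kappa$ and $H(p)=S_1(x,p)$. By Lemma 5 and (3), we may take $\Lambda=\binom N3^2\le N^6/36$. We obtain
$$\frac16\le\frac\kappa2\le A(S)+\frac{N^6\varepsilon}6\le\frac{47}{90}N^6\varepsilon.$$
Therefore $\varepsilon\ge15/(47N^6)>1/(4N^6)$. ∎

## 5. Larger cliques and multipliers

Write $t=t_0+2\ell$ with $t_0\in\{4,5\}$ and $\ell\ge0$. Let $P$ be a regular $K_{t_0}$-free pattern of density $1-\theta^2$, where $\theta>0$.

Form $P^+$ by scaling the weights of $P$ by $1/(1+\ell\theta)$ and adding $\ell$ parts of weight $\theta/(1+\ell\theta)$ each. Triples within $P$ keep their probabilities. Triples within a single new part are non-edges. All other triples are edges.

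A clique has at most $t_0-1$ vertices in $P$ and at most two in each new part. So $P^+$ is $K_t$-free. Every vertex has non-edge degree $\theta^2/(1+\ell\theta)^2$, so $P^+$ is regular. For $\theta=\theta_0:=2/(t_0-1)$, its density is $\tau_t$.

Take $B,Q_s,\mathcal D,\kappa$ from Section 4 for $t_0$. Then $Q_s^+$ hides $\mathcal D$ in $B^+$, because every triple meeting both an old part and a new part is an edge. In this section, $A(S)$, $S_0$ and $S_1$ refer to $B^+$.

For $|u|\le1/5$, put
$$\theta=\theta_0+u,\qquad p(u)=u(2\theta_0+u)/\kappa.$$
On this interval $\theta>0$, $p(u)\le1$ and $p(u)/u>0$, with the quotient extended continuously at 0. For $u\ge0$, the pattern $B(x,p(u))$ has density $1-\theta^2$. Let $P_u=B(x,p(u))^+$. Then
$$\tau_t-\rho(P_u)=\frac{\theta^2}{(1+\ell\theta)^2}-\frac{\theta_0^2}{(1+\ell\theta_0)^2}=u\gamma(u),$$
where $\gamma$ is a rational function, continuous and positive on $[-1/5,1/5]$.

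The weights $x(u)$ of $P_u$ are also rational and positive on this whole interval. For $S\in\Sigma_N$, Lemma 5 gives
$$S(P_u)=E(u)+uH(u),\tag{4}$$
where
$$E(u)=S_0(x(u),p(u)),\qquad H(u)=\frac{p(u)}uS_1(x(u),p(u)).$$
Both functions are nonnegative on $[-1/5,1/5]$, and $H(0)=p'(0)A(S)\le4A(S)$.

**Proof of Theorem 2.** Suppose $R\cdot(\tau_t-\rho)=S$ on regular $K_t$-free patterns. Then $S(Q_s^+)=0$, so Lemma 6 gives $H(0)=0$. By (4),
$$R(P_u)\,u\gamma(u)=E(u)+uH(u)$$
as rational functions. Thus $E(0)=0$. Since $E$ is nonnegative on both sides of 0, also $E'(0)=0$. Differentiating at 0 gives $R(B^+)\gamma(0)=0$, a contradiction. ∎

To finish Theorem 1 we need a standard variant of Markov's inequality.

**Lemma 8.** Let $n\ge1$, let $L(v)=\sum_{|i|\le n}c_iv^i$, and let $K\subseteq[1,C]$ be a closed interval of length at least $1/5$. Then $\max_K|L'|\le C'n^2\max_K|L|$, where $C'$ depends only on $C$.

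*Proof.* Let $\omega(z)=z+\sqrt{z^2-1}$ be the conformal map from the complement of $[-1,1]$ onto the exterior of the unit disc. Let $f_1$ be an affine function of $v$, and $f_2$ an affine function of $1/v$, each mapping $K$ onto $[-1,1]$.

On the Riemann sphere minus $K$, the function $\Phi=\omega(f_1)\omega(f_2)$ has no zeros, and it has simple poles at 0 and $\infty$. Its modulus tends to 1 at $K$. The maximum principle applied to $L/\Phi^n$ gives $|L|\le|\Phi|^n\max_K|L|$.

Within distance $\delta\le1/2$ of $K$, we have $|\Phi|\le1+O_C(\sqrt\delta)$. Cauchy's estimate on circles of radius $1/(2n^2)$ completes the proof. ∎

**Proof of Theorem 1 for $t\ge6$.** Let $S$ be a certificate of order $N$ for $\tau_t+\varepsilon$. As before, we may assume $\varepsilon>0$. Lemma 6 gives $H(0)\le2N^6\varepsilon$. Equation (4) gives the rational identity $\varepsilon+u\gamma(u)=E(u)+uH(u)$.

Put $v=1+\ell(\theta_0+u)$, noting that $\ell\ge1$. The weights $x(u)$ are affine in $1/v$, while $p(u)$ is quadratic in $v$ and $p(u)/u$ is affine in $v$. Hence $H$ is a Laurent polynomial in $v$ with exponents between $-N^3$ and $N^3$.

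By Lemma 8, Lemma 7 applies with $b=1/5$ and $\Lambda=O_t(N^6)$. The bounds $\gamma_\pm$ depend only on $t$. Therefore $\gamma_-/2\le O_t(N^6)\,\varepsilon$, as required. ∎

## 6. Iterated blow-ups: proof of Theorem 3

Give $\Omega=[q]^{\mathbb N}$ the uniform product measure. Three points form an edge of $G_\infty$ if, at the first coordinate where they are not all equal, their symbols form an edge of $G$.

An *$n$-cell* is the set of points with given first $n$ coordinates. Obtain $G_n$ from $G_\infty$ by deleting every edge that lies within one $n$-cell. This is a regular $F$-free pattern whose parts are the $n$-cells. Summing a geometric series gives
$$\rho(G_n)=\rho_\infty(1-q^{-2n}),\qquad \rho_\infty=\frac{6e(G)}{q^3-q}.$$
In particular, $\lambda_N(F)\ge\rho_\infty$. Suppose that equality holds.

**Step 1: some $S\in\Sigma_N$ satisfies $S(G_n)=\rho_\infty q^{-2n}$ for all $n\ge1$.**

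There are finitely many choices of $(\sigma,m)$. For each, the maps $g\mapsto[[g^2]](G_n)$ are uniformly bounded positive semidefinite forms on a finite-dimensional space. Factor out their common kernel, and choose a basis that is orthonormal for $\sum_n2^{-n}[[g^2]](G_n)$.

The values of any $S\in\Sigma_N$ on the patterns $G_n$ are then determined by positive semidefinite Gram matrices, of total trace $\sum_n2^{-n}S(G_n)$. Along certificates whose bounds tend to $\rho_\infty$, these traces are bounded. A convergent subsequence of the matrices gives $S$.

**Step 2: this $S$ satisfies $S(G_n)=O(q^{-3n})$.**

Put $\delta=q^{-n}$. Implied constants may depend on $S$. Fix a square $(\sigma,g)$ of $S$. For roots $\xi\in\Omega^k$ and $n\le\infty$, write $g_n(\xi)$ for the expectation of Section 2, taken in $G_n$. Then
$$[[g^2]](G_n)=\mathbb E_\xi\bigl[\mathbf 1_{G_n[\xi]=\sigma}\,g_n(\xi)^2\bigr].$$
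Since $S(G_n)\to0$, bounded convergence shows that $g_\infty(\xi)=0$ for almost every $\xi$ with $G_\infty[\xi]=\sigma$.

The experiments defining $g_n$ and $g_\infty$ differ only if a triple containing a non-root lies within one $n$-cell. Thus $|g_n-g_\infty|=O(\delta)$ always. If the roots lie in distinct cells, such a triple contains at least two non-roots, and the bound improves to $O(\delta^2)$.

First suppose that the roots lie in distinct cells. Then $G_n[\xi]=G_\infty[\xi]$, so these $\xi$ contribute $O(\delta^4)$.

The remaining $\xi$ have measure $O(\delta)$. Take one with $G_n[\xi]=\sigma$. Move the roots within their cells so that their next $k$ coordinates are distinct words over two fixed symbols. No triple of roots inside a cell is then an edge of $G_\infty$.

This gives a positive-measure set of $\xi'$ with $G_\infty[\xi']=\sigma$, so one of them has $g_\infty(\xi')=0$. Hence $g_n(\xi)=g_n(\xi')=O(\delta)$, and the remaining $\xi$ contribute $O(\delta^3)$.

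Steps 1 and 2 contradict each other for large $n$. ∎

## 7. Oriented graphs: proof of Theorem 4

Flags can now see the arcs, so the edge of Section 4.1 is no longer hidden. We instead take lowest-degree parts with respect to the weights. For polynomials, local arguments of this kind appear in [18].

Use the nine-part oriented graph of Section 4.1, whose associated 3-graph is the one defined there. The height argument shows that it has no induced directed 4-cycle. Give $Y_a,Z_a,B_a$ the weights
$$y_a,\qquad z_a,\qquad b_a=\tfrac13-y_a-z_{a+1},$$
where $y,z\ge0$ are small. Class $a$ has weight $1/3+\delta_a$, where $\delta_a=z_a-z_{a+1}$. The out-neighbourhoods of $B_a$, $Y_a$ and $Z_a$ have weights $1/3$, $1/3+\delta_{a+1}$ and $1/3+e_a$ respectively, where
$$e_a=\delta_{a-1}+y_{a+1}-y_{a-1}.$$

Let $d^+$ be the out-neighbourhood weight of a random vertex. The non-edge density is $\sum_a(1/3+\delta_a)^3+3\,\mathbb E[(d^+)^2]$. Counting arcs gives $\mathbb E\,d^+=1/3-\frac12\sum_a\delta_a^2$. Expanding and using $\sum_a\delta_a=0$, we obtain
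$$\frac{5/9-\rho}{3}=f(y,z):=\delta_0\delta_1\delta_2+\sum_ay_a\delta_{a+1}^2+\sum_az_ae_a^2.\tag{5}$$

Suppose a certificate exists. As in (1), it expresses $f$ as a sum of terms, each a monomial in the nine weights times the square of a polynomial in $y,z$. This holds even if flags record the part of every vertex.

The lowest-degree parts of these terms are nonnegative for $y,z\ge0$, so they cannot cancel. Each $b_a$ has constant term 1/3, and $f$ is a homogeneous cubic. It follows that
$$f=\sum_ay_aP_a+\sum_az_aR_a+C,\tag{6}$$
where $P_a,R_a$ are positive semidefinite quadratic forms and $C$ is a cubic with nonnegative coefficients. Recall that a positive semidefinite form is invariant under translation by any of its zeros. Write $\mathbf 1=(1,1,1)$.

1. By (5), $f(\alpha\mathbf1,\beta\mathbf1)=0$ for all $\alpha,\beta>0$. So $C=0$, and all $P_a,R_a$ are invariant under $z\mapsto z+\mathbf1$. Applying this translation to (5) and (6) gives $\sum_aR_a=\sum_ae_a^2$. Hence each $R_a$ is a function of $(e_0,e_1,e_2)$.
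2. Since $f(y,0)=0$, each $P_a$ depends only on $z$. Comparing the terms linear in $z$ gives $R_a(y,0)=e_a(y,0)^2$.
3. The vector $(e_0,e_1,e_2)$ always has sum zero, and it takes every such value already at $z=0$. By the previous two points, $R_a=e_a^2$ identically.

Setting $y=0$ in (5) and (6) now gives $\delta_0\delta_1\delta_2\equiv0$, which is false. ∎

## 8. Scope

These results do not decide Turán's conjecture. They do not exclude proofs that combine approximate certificates with a separate structural argument, as was done for $C_5^-$ [4, 12]. They also do not exclude multipliers that vanish at Turán's construction.

For $K_4$, the proof of Theorem 1 evaluates a certificate only on the families $Q_s$ and $B(x,p)$. The bound $5/9+1/(4N^6)$ therefore survives the addition of any identities that hold on those two families.
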